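\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{booktabs}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\MMS}{MMS}
\DeclareMathOperator{\Top}{Top}
\newcommand{\nmin}{n_{\min}}
\newcommand{\nmax}{n_{\max}}

\title{Maximin Share Guarantees for Couples and Other Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the division of indivisible goods among $k$ groups whose members share a bundle but have their own additive valuations. Which group sizes allow us to guarantee every agent a positive fraction of her \emph{maximin share} (MMS)? The answer has been known for two groups since the work of Suksompong (2018). For more groups it was open, even for three couples.

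We answer the question for every $k$. A positive fraction can be guaranteed if and only if the complete multipartite graph with the given part sizes is $k$-choosable. In that case the fraction is at least $1/(n-k+2)$, where $n$ is the number of agents. For $k$ couples, the optimal fraction is exactly $1/k$, and it can be achieved in polynomial time. If $s$ groups are single agents and the others are couples, the optimal fraction is $\Theta((s+1)/k)$. The characterization also holds for subadditive valuations.
\end{abstract}

\section{Introduction}\label{sec:intro}

Indivisible goods are often handed to groups of people. An estate is divided among families, and rooms or equipment among the departments of a university. All members of a group enjoy the goods that the group receives, but they may disagree about what these goods are worth. What can be promised to \emph{every} member of every group?

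One kind of promise is a \emph{share}. The \emph{maximin share} (MMS)~\cite{Budish11} of an agent is the value she can secure by splitting the goods into as many bundles as there are recipients and keeping the worst bundle. When the recipients are individuals, the full MMS cannot always be provided, but a constant fraction can~\cite{KPW18,AMNS17,AG24}.

Suksompong~\cite{Suk18} initiated the study of maximin shares for groups and asked for which group sizes a positive fraction can be guaranteed. He answered this for two groups: it is possible exactly when one group is a single agent or the sizes are $(2,2)$ or $(3,2)$. For $k\ge3$ groups, he resolved two extremes. If one group has $n_1\ge2$ members and all others are single agents, the fraction $2/(n_1+2k-3)$ is achievable. If all groups have at least two members and one has at least five, no positive fraction is. The cases in between remained undecided. They include the most natural one, in which every group is a \emph{couple}. To our knowledge, no positive guarantee was known for three or more groups as soon as two of them have more than one member. Later work obtained guarantees for all sizes by relaxing the goal, either by defining the share with more bundles~\cite{MS24} or by satisfying only some members of each group~\cite{SS19}.

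A second kind of promise bounds \emph{envy}~\cite{KSV20}. Envy-freeness up to one good (EF1) implies a $1/k$ fraction of the MMS~\cite{ABM18}, and EF1 allocations exist for two couples~\cite{GY26,BLLST}. However, G\"olz and Yaghoubizade~\cite{GY26} showed that they need not exist for three or more couples. They also proved that proportionality up to two goods is achievable for any number of couples. This gives no fraction of the MMS. Indeed, an agent who values exactly $k$ goods, all equally, has a positive MMS, yet the empty bundle is proportional up to one good for her.

\subsection{Our Contribution and Techniques}

We determine the group sizes for which the MMS can be approximated, and we find the optimal ratio for couples. The following example shows that couples can be guaranteed much less than individuals.

\begin{example}\label{ex:three}
Three couples divide five goods. In each couple, the two members have the following values.
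\begin{center}
\begin{tabular}{lccccc}
\toprule
 & $g_1$ & $g_2$ & $g_3$ & $g_4$ & $g_5$\\ \midrule
first member  & $3$ & $3$ & $1$ & $1$ & $1$\\
second member & $1$ & $1$ & $3$ & $3$ & $1$\\ \bottomrule
\end{tabular}
\end{center}
Every agent has maximin share $3$. Some couple receives at most one good, and then one of its members has value at most $1$. So no allocation gives everybody more than a third of her share.
\end{example}

In Section~\ref{sec:relation}, we state our characterization. Form the graph whose vertices are the $n$ agents, with an edge between any two agents of different groups. A positive fraction of the MMS can be guaranteed if and only if this graph is \emph{$k$-choosable}, in the sense of list coloring~\cite{Viz76,ERT80}. Moreover, the optimal fraction is either zero or at least $1/(n-k+2)$. Together with the theorem of Noel, Reed, and Wu~\cite{NRW15}, this gives a positive guarantee whenever $n\le 2k+1$, however the agents are distributed among the groups.

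The algorithm behind the characterization is in Section~\ref{sec:existence}. Like the algorithms of~\cite{AMNS17,Suk18}, it first hands out goods that are valuable enough on their own and then runs round-robin. The difficulty with groups is to decide who is served in the first phase and in what order the others pick. We make both decisions with one list coloring. An agent who is $d$ valuable goods short of a full list has her list completed with \emph{tickets} numbered $1,\ldots,d$, and ticket holders later pick in the order of their tickets. Thus, the agents who have the least to fall back on never receive a late ticket. Padding lists with auxiliary colors is a known device in partial list coloring~\cite{Cha99}; here the auxiliary colors also set the picking order.

In Section~\ref{sec:couples}, we prove that the optimal ratio for $k$ couples is exactly $1/k$, and that it is achievable in polynomial time. So couples can always obtain the MMS guarantee that EF1 would imply, even though EF1 itself can fail. If the share is defined with $k+r-1$ bundles, the optimal ratio becomes exactly $r/k$ whenever $k/r$ is an integer that is at least $3$.

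In Section~\ref{sec:singles}, we allow $s$ of the $k$ groups to be single agents and show that the optimal ratio is $\Theta((s+1)/k)$. In particular, it is a constant as soon as a constant fraction of the groups are single agents. Section~\ref{sec:subadditive} extends the characterization to subadditive valuations, and Section~\ref{sec:discussion} lists open problems.

\section{Definitions and Notation}\label{sec:prelims}

An instance consists of a set $M$ of $m$ goods and $k\ge2$ disjoint groups of agents $G_1,\ldots,G_k$ of sizes $n_1,\ldots,n_k\ge1$. We write $n=\sum_i n_i$, $\nmin=\min_i n_i$, and $\nmax=\max_i n_i$. A group of size one is a \emph{single}, and a group of size two is a \emph{couple}. Each agent $a$ has a valuation $v_a:2^M\to\mathbb{R}_{\ge0}$. Valuations are additive everywhere except in Section~\ref{sec:subadditive}.

An \emph{allocation} is a partition $X=(X_1,\ldots,X_k)$ of $M$. It gives value $v_a(X_i)$ to each agent $a\in G_i$. Goods that our procedures leave over can be allocated arbitrarily, since this hurts nobody.

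\subsection{Shares}\label{sec:shares}

\begin{definition}[Maximin share]
For an integer $p\ge1$, let $\MMS^p_a$ be the maximum of $\min_j v_a(P_j)$ over all partitions $(P_1,\ldots,P_p)$ of $M$. The \emph{maximin share} of $a$ is $\MMS_a=\MMS^k_a$. An allocation is \emph{$\alpha$-MMS} if it gives every agent $a$ value at least $\alpha\cdot\MMS_a$.
\end{definition}

\begin{definition}[Optimal ratio]
We denote by $\rho(n_1,\ldots,n_k)$ the supremum of all $\alpha\ge0$ such that every instance with these group sizes has an $\alpha$-MMS allocation. We define $\rho_p(n_1,\ldots,n_k)$ in the same way, with $\MMS^p_a$ in place of $\MMS_a$.
\end{definition}

Our algorithms do not compute maximin shares. They use an upper bound, which is the \emph{truncated proportional share} of Babaioff, Ezra, and Feige~\cite{BEF22}. Let $\Top_a(j)$ be the set of the $j$ most valuable goods of agent $a$, with ties broken in a fixed way and with $\Top_a(j)=M$ for $j>m$. Define
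\begin{equation}\label{eq:mu}
\mu^p_a=\min_{0\le j\le p-1}\frac{v_a(M\setminus\Top_a(j))}{p-j}.
\end{equation}
This number is computable in polynomial time. In any partition into $p$ bundles, at least $p-j$ bundles are disjoint from $\Top_a(j)$. Hence $\MMS^p_a\le\mu^p_a$.

When proving guarantees in terms of $\mu^p_a$, we may assume that $\mu^p_a>0$ for all agents. To see this, add $p$ artificial goods that are worthless to the agents with $\mu^p_a>0$, and let every other agent value exactly these goods, at $1$ each. At the end, discard the artificial goods. The agents whose valuations were replaced were owed nothing, and the others are unaffected.

\subsection{List Coloring}\label{sec:lists}

Let $K(n_1,\ldots,n_k)$ be the complete $k$-partite graph with parts $G_1,\ldots,G_k$. Suppose that each agent $a$ has a list $\Lambda_a$ of colors. A \emph{list coloring} selects a color $f(a)\in\Lambda_a$ for each agent so that agents of different groups get different colors. Members of the same group may share a color. The graph is \emph{$k$-choosable} if a list coloring exists whenever every list has at least $k$ colors.

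We use the following results. We recall the proof of the first because we need it as an algorithm.

\begin{lemma}[Erd\H{o}s, Rubin, and Taylor~\cite{ERT80}]\label{lem:ert}
The graph $K(2,\ldots,2)$ with $k$ parts is $k$-choosable, and a list coloring can be found in polynomial time.
\end{lemma}
\begin{proof}
While the two lists of some couple have a common color, give this color to both members, remove the couple, and delete the color from all lists. Suppose that $k'$ couples remain. Every remaining list has at least $k'$ colors, and the two lists of each remaining couple are disjoint.

A set of remaining agents that contains a whole couple has at most $2k'$ members, and their lists contain at least $2k'$ colors. Any other nonempty set has at most $k'$ members, and their lists contain at least $k'$ colors. By Hall's theorem, a bipartite matching gives distinct colors to all remaining agents.
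\end{proof}

\begin{lemma}[Noel, Reed, and Wu~\cite{NRW15}; Zhu and Zhu~\cite{ZZ22}]\label{lem:ohba}
If $n\le2k+1$, then $K(n_1,\ldots,n_k)$ is $k$-choosable. If $n=2k+2$, it fails to be $k$-choosable exactly when $k$ is even and the sizes are, up to order, either $(4,2,\ldots,2)$ or $k/2+1$ threes and $k/2-1$ ones.
\end{lemma}

\section{Relation to List Coloring}\label{sec:relation}

The next theorem characterizes the group sizes for which the maximin share can be approximated.

\begin{theorem}\label{thm:dichotomy}
If $K(n_1,\ldots,n_k)$ is not $k$-choosable, then $\rho(n_1,\ldots,n_k)=0$, even for valuations with values in $\{0,1\}$ on single goods. If it is $k$-choosable, then
\[ \rho(n_1,\ldots,n_k)\ge\frac{1}{n-k+2}. \]
\end{theorem}
\begin{proof}
For the first statement, we use the familiar view of a list coloring of a complete multipartite graph as a partition of the colors (see, e.g.,~\cite{FKK11}). Take lists $\Lambda_a$ of size $k$ that admit no list coloring. Let the goods be the colors, and let agent $a$ have value $1$ for the goods in $\Lambda_a$ and $0$ for the others. Then $\MMS_a=1$ for every $a$. If an allocation $X$ gave everybody positive value, we could color each $a\in G_i$ with a good from $\Lambda_a\cap X_i$. Since the bundles are disjoint, this would be a list coloring, a contradiction.

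The second statement follows from Theorem~\ref{thm:main} below with $r=1$ and $t=n-k+2$. The conditions of that theorem hold because $\nmax\le n-k+1$.
\end{proof}

Combining Theorem~\ref{thm:dichotomy} with Lemma~\ref{lem:ohba} gives an explicit answer for up to $2k+2$ agents.

\begin{corollary}\label{cor:ohba}
If $n\le2k+1$, then a $\frac1{k+3}$-MMS allocation always exists. If $n=2k+2$, then $\rho(n_1,\ldots,n_k)=0$ for the exceptional sizes listed in Lemma~\ref{lem:ohba}, and a $\frac1{k+4}$-MMS allocation always exists for all other sizes.
\end{corollary}

The answer can depend on the parity of the number of groups. For example, $\rho(4,2,\ldots,2)$ is positive if and only if $k$ is odd.

\section{Existence and Computation of Approximate MMS Allocations}\label{sec:existence}

This section contains our main positive result. The parameter $r$ allows shares defined with additional bundles; the usual maximin share is the case $r=1$.

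\begin{theorem}\label{thm:main}
Suppose that $K(n_1,\ldots,n_k)$ is $k$-choosable. Let $r\ge1$ be an integer, let $p=k+r-1$, and let $t$ be a number such that
\begin{equation}\label{eq:t}
t\ge\nmax+1\qquad\text{and}\qquad tr\ge n-k-\nmin+2 .
\end{equation}
Then every instance with these group sizes has an allocation that gives each agent $a$ value at least $\mu^p_a/t\ge\MMS^p_a/t$.
\end{theorem}

We prove the theorem by analyzing Algorithm~\ref{alg:main}. As explained in Section~\ref{sec:shares}, we assume that all $\mu^p_a$ are positive.

\begin{algorithm}[ht]
\caption{List coloring with tickets, followed by round-robin}\label{alg:main}
\begin{algorithmic}[1]
\State Scale the valuation of each agent $a$ so that $\mu^p_a=t$.
\State For each agent $a$, set $L_a\gets\{g\in M: v_a(g)\ge1\}$ and $d_a\gets\max\{0,k-|L_a|\}$.
\State Find a list coloring $f$ for the lists $\Lambda_a=L_a\cup\{\tau_1,\ldots,\tau_{d_a}\}$.
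\State For each agent $a$ with $f(a)\in M$, give the good $f(a)$ to her group.
\State Order the other agents by nondecreasing index of $f(a)$, and let them run round-robin on the remaining goods.
\end{algorithmic}
\end{algorithm}

\begin{itemize}
\item After Step 1, our goal is to give every agent value at least $1$.
\item In Step 2, we call the goods in $L_a$ \emph{large} for $a$, and we call $d_a$ her \emph{deficiency}.
\item In Step 3, the \emph{tickets} $\tau_1,\ldots,\tau_k$ are new colors, common to all agents, that are not goods. Every list has at least $k$ colors, so the coloring exists.
\item Step 4 is well defined because each color is used in at most one group. It satisfies every agent whose color is a good. We call the other agents \emph{ticket holders}.
\item In Step 5, the ticket holders take turns cyclically in the chosen order, with ties in the order broken arbitrarily. In her turn, an agent adds her most valuable remaining good to the bundle of her group. This continues until no good remains. The step is skipped if there are no ticket holders.
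\end{itemize}

For the analysis, let $w_a$ be the additive valuation with $w_a(g)=\min\{v_a(g),1\}$ for every good $g$. Our first lemma shows that the total value $w_a(M)$ grows with the deficiency.

\begin{lemma}\label{lem:total}
If $d_a\ge1$, then $w_a(M)\ge n-\nmin+1+\nmax(d_a-1)$.
\end{lemma}
\begin{proof}
We have $L_a=\Top_a(k-d_a)$ and $k-d_a\le p-1$. By~\eqref{eq:mu} and the scaling in Step 1,
\[ v_a(M\setminus L_a)\ge t\,\bigl(p-(k-d_a)\bigr)=t(r+d_a-1). \]
The valuations $v_a$ and $w_a$ agree outside $L_a$, and $w_a(L_a)=k-d_a$. Therefore,
\[ w_a(M)\ge k-d_a+t(r+d_a-1)=(k-1+tr)+(t-1)(d_a-1). \]
The lemma follows from~\eqref{eq:t}.
\end{proof}

The second lemma shows that this growth compensates for a late ticket. It completes the proof of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:ticket}
Let $X$ be the output of Algorithm~\ref{alg:main}. Every ticket holder $a\in G_i$ has $v_a(X_i)\ge1$.
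\end{lemma}
\begin{proof}
Let $f(a)=\tau_j$, so that $1\le j\le d_a$. Let $u$ be the number of ticket holders outside $G_i$. The goods outside $X_i$ are of three kinds.

First, there are the goods given to other groups in Step 4. Each is the color of an agent outside $G_i$ who is not a ticket holder. So there are at most $n-n_i-u$ of them.

Second, there are the goods picked by other groups in Step 5 before the first turn of $a$. If the goods run out before that turn, all their picks are of this kind. The ticket $\tau_j$ is used only in $G_i$, so the agents who make these picks hold tickets among $\tau_1,\ldots,\tau_{j-1}$. Each ticket is used in at most one group, and hence by at most $\nmax$ agents. So there are at most $\nmax(j-1)\le\nmax(d_a-1)$ goods of this kind.

Third, there are the goods picked by other groups after the first turn of $a$. Each pick $g$ of $a$ is followed by at most $u$ such picks before her next turn or the end of the algorithm. These goods were available when $a$ chose $g$, so each has $w_a$-value at most $w_a(g)$. All picks of $a$ belong to $X_i$. Hence the goods of the third kind have total $w_a$-value at most $u\cdot w_a(X_i)$.

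Every good has $w_a$-value at most $1$. Adding the bounds for the three kinds and the bundle $X_i$ itself, we obtain
\[ w_a(M)\le(n-n_i-u)+\nmax(d_a-1)+(u+1)\,w_a(X_i). \]
By Lemma~\ref{lem:total}, this gives $(u+1)\,w_a(X_i)\ge u+1+n_i-\nmin\ge u+1$. Thus $v_a(X_i)\ge w_a(X_i)\ge1$.
\end{proof}

Apart from the list coloring in Step 3, the algorithm runs in polynomial time.

Theorem~\ref{thm:main} also improves bounds for sizes that were known to be approximable. It gives $\rho(3,2)\ge1/4$, where~\cite{Suk18} has $1/16$. The graph $K(n_1,1,\ldots,1)$ is $k$-choosable, since we can color the singles greedily and the first group last. So $\rho(n_1,1,\ldots,1)\ge1/(n_1+1)$. Unlike the bound $2/(n_1+2k-3)$ of~\cite{Suk18}, this does not deteriorate as $k$ grows.

\section{Couples}\label{sec:couples}

For couples, the guarantee of Algorithm~\ref{alg:main} is optimal once $k\ge3$. We first treat shares with additional bundles, since this takes no extra work.

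\begin{theorem}\label{thm:tradeoff}
For $k$ couples and every integer $r$ with $1\le r\le k$,
\[ \min\Bigl\{\frac13,\frac rk\Bigr\}\le\rho_{k+r-1}(2,\ldots,2)\le\frac1{\lfloor k/r\rfloor}. \]
An allocation that achieves the lower bound can be computed in polynomial time.
\end{theorem}
\begin{proof}
For couples, the conditions in~\eqref{eq:t} read $t\ge3$ and $tr\ge k$. The lower bound and the running time follow from Lemma~\ref{lem:ert} and Theorem~\ref{thm:main} with $t=\max\{3,k/r\}$.

For the upper bound, we generalize Example~\ref{ex:three}. Let $q=\lfloor k/r\rfloor$. Take $2k-1$ goods and two disjoint sets $A$ and $B$ of $k-1$ goods each. The first member of every couple has value $q$ for each good in $A$ and value $1$ for each other good. The second member has value $q$ for each good in $B$ and value $1$ for each other good.

Each agent can form $k-1$ bundles consisting of one good of value $q$. From her remaining $k\ge rq$ goods of value $1$, she can form $r$ more bundles of value at least $q$. So $\MMS^{k+r-1}_a\ge q$ for every agent $a$. In any allocation, some couple receives at most one good. Since $A$ and $B$ are disjoint, one of its members has value at most $1$.
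\end{proof}

The two bounds coincide when $k/r$ is an integer that is at least $3$. In particular, we obtain the exact ratio for the maximin share.

\begin{theorem}\label{thm:couples}
For every $k\ge2$, the optimal ratio for $k$ couples is $\rho(2,\ldots,2)=1/k$. A $\frac1k$-MMS allocation can be computed in polynomial time.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:tradeoff} with $r=1$ gives the upper bound for all $k\ge2$, and the lower bound and the algorithm for $k\ge3$.

For $k=2$, we use the theorem of G\"olz and Yaghoubizade~\cite{GY26} that two couples always have an EF1 allocation, which can be found in polynomial time. In such an allocation, each agent $a\in G_i$ has a set $S$ of at most one good with $v_a(X_i)\ge v_a(X_{3-i}\setminus S)$. One of the two bundles of her maximin partition is disjoint from $S$. Hence $2v_a(X_i)\ge v_a(M\setminus S)\ge\MMS_a$.
\end{proof}

For couples, $n-k=k$. So the general bound $1/(n-k+2)$ of Theorem~\ref{thm:dichotomy} cannot be replaced by anything larger than $1/(n-k)$.

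\section{Couples and Singles}\label{sec:singles}

Singles alone can be guaranteed a constant fraction of their shares, and couples alone only $1/k$. We now determine, up to a constant factor, what happens in between.

\begin{theorem}\label{thm:singles}
Suppose that there are $s$ singles and $k-s$ couples, where $0\le s\le k-1$. Then the optimal ratio $\rho$ satisfies
\[ \frac{s+1}{34k}\le\rho\le\frac{4(s+1)}{k}. \]
An allocation that achieves the lower bound can be computed in polynomial time.
\end{theorem}

We have not optimized the constants. We prove the upper bound first.

\begin{lemma}\label{lem:singles-upper}
In the setting of Theorem~\ref{thm:singles}, $\rho\le4(s+1)/k$.
\end{lemma}
\begin{proof}
There are $n=2k-s$ agents. Take $m=n-1\ge k$ goods and two disjoint sets $A$ and $B$ of $h=\lfloor m/2\rfloor$ goods each. Let $d=k-h=\lceil(s+1)/2\rceil$ and $q=\lfloor(m-h)/d\rfloor$. Since $m-h\ge\lceil k/2\rceil\ge d$, we have $q\ge1$, and therefore
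\[ q\ge\frac{m-h}{2d}\ge\frac{k}{4(s+1)}. \]
The first member of each couple has value $q$ for each good in $A$, and the second member has value $q$ for each good in $B$. All other values, including those of the singles, are $1$.

Every single has a positive maximin share. Every member of a couple has maximin share at least $q$, because she can form $h$ bundles of one good of value $q$ and $d$ bundles of $q$ goods of value $1$. There are fewer goods than agents. So in any allocation, either a single receives nothing or a couple receives at most one good. In the latter case, one of its members has value at most $1$. Hence $\rho\le1/q$.
\end{proof}

For the lower bound, Algorithm~\ref{alg:main} is not enough. Its first phase may use up many of the goods on which a ticket holder would fall back. We avoid this by running both phases at once, as a single matching. Each agent places \emph{requests} for a good among her $j$ favorites, for suitable values of $j$. Reasoning about ranks in this way goes back to the reduction to ordered instances of Bouveret and Lema\^itre~\cite{BL16}. As before, $L_a=\{g\in M: v_a(g)\ge1\}$.

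\begin{lemma}\label{lem:requests}
Consider $k\ge1$ groups, of which $s$ are singles and $k-s\ge0$ are couples. Let $b\ge16k/(s+1)$ be an integer, and suppose that every agent $a$ satisfies
\begin{equation}\label{eq:invariant}
v_a(M\setminus L_a)\ge2b\,(k-|L_a|).
\end{equation}
Then an allocation that gives every agent value at least $1$ exists and can be computed in polynomial time.
\end{lemma}
\begin{proof}
Note that $b\ge8$. Suppose first that some good $g$ is large for both members of a couple. Give $g$ to this couple and remove both from the instance. This decreases $k$ by one and leaves $s$ unchanged. If $g\in L_a$, neither side of~\eqref{eq:invariant} changes. Otherwise, the left side drops by less than $1$ and the right side drops by $2b$. So the hypotheses are preserved. Repeating this, we either finish or reach an instance in which the two sets of large goods of each couple are disjoint. We assume the latter.

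Let $d_a=k-|L_a|$, which may now be negative. Call $a$ \emph{critical} if $d_a\le s/4$. By the disjointness just assumed,
\begin{equation}\label{eq:couple}
|L_a\cup L_{a'}|\ge2k-s/2\quad\text{for every couple $\{a,a'\}$ of two critical agents.}
\end{equation}
Compute a maximum matching between the critical agents and the goods, where $a$ may be matched only to a good in $L_a$. Let $J$ be the set of matched agents, let $U$ be the set of unmatched critical agents, and let $q=|U|$.

\begin{claim}\label{cl:unmatched}
Every $a\in U$ has $d_a\ge q$. In particular, $U$ is empty if $s=0$.
\end{claim}

To prove the claim, suppose that $q\ge1$. Let $T$ be the set of critical agents reachable from $U$ by alternating paths, including $U$ itself, and let $Y=\bigcup_{a\in T}L_a$. Since the matching is maximum, it matches $Y$ bijectively with $T\setminus U$. So $|Y|=|T|-q<n=2k-s$. By~\eqref{eq:couple}, $T$ does not contain a whole couple, and hence $|T|\le k$. Thus $|L_a|\le|Y|\le k-q$ for every $a\in U$, which is $d_a\ge q$. Critical agents have $d_a\le s/4$, so $s>0$. This proves the claim.

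\medskip\noindent\emph{The requests.}
A request is a set of goods. Each $a\in J$ places the single request $L_a$. Each $a\notin J$ has $d_a\ge1$. She sets $B_a=b\,d_a$ and places the request $\Top_a(|L_a|+jB_a)$ for every integer $j\ge1$ with $|L_a|+jB_a\le m$. Every request of an agent $a$ contains $L_a$.

Suppose that we can select a distinct good from each request. Give each selected good to the group of the agent who placed the request. Every agent in $J$ then has a large good. Consider $a\notin J$, and write $\ell=|L_a|$ and $B=B_a$. Let $x_1\ge x_2\ge\cdots$ be her values for the goods, with $x_i=0$ for $i>m$. She receives value at least
\[ \sum_{j\ge1}x_{\ell+jB}\ \ge\ \frac1B\sum_{i\ge\ell+B}x_i\ \ge\ \frac{2B-(B-1)}{B}\ >\ 1 . \]
The second inequality uses~\eqref{eq:invariant} and the fact that $x_i<1$ for $i>\ell$.

\medskip\noindent\emph{Hall's condition.}
It remains to show that, for every set $Z$ of $z$ goods, at most $z$ requests are contained in $Z$. We use three observations.
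\begin{enumerate}
\item[(a)] Every request of an agent $a\notin J$ has at least $k+(b-1)d_a>k$ goods. If any of her requests is contained in $Z$, then at most $(z-|L_a|)/B_a$ of them are.
\item[(b)] A non-critical agent has $d_a\ge(s+1)/4$, and hence $B_a\ge4k$. So the non-critical agents have no request in $Z$ if $z<4k$. In general, they have at most $n\cdot z/(4k)\le z/2$ requests in $Z$.
\item[(c)] The agents in $U$ have at most $sz/(8k)$ requests in $Z$. This is trivial if $U$ is empty. Otherwise, Claim~\ref{cl:unmatched} gives $s\ge1$ and $B_a\ge bq$ for all $a\in U$. Their total is then at most $z/b\le(s+1)z/(16k)\le sz/(8k)$.
\end{enumerate}
We distinguish four ranges of $z$.

If $z\le k$, then by (a) only agents in $J$ have requests in $Z$. These agents are matched to distinct goods of $Z$, so there are at most $z$ of them.

If $k<z<2k-s/2$, then by (b) only critical agents have requests in $Z$. By~\eqref{eq:couple}, there is at most one such agent in each group. An agent in $J$ contributes one request. By (a) and Claim~\ref{cl:unmatched}, an agent $a\in U$ contributes at most
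\[ \frac{z-k+d_a}{b\,d_a}\le1+\frac{z-k}{q}. \]
Since $|U|=q$, the total is at most $k+(z-k)=z$.

If $2k-s/2\le z<4k$, then by (b) and (c) the total is at most
\[ |J|+\frac{sz}{8k}\le(2k-s)+\frac s2\le z. \]

Finally, if $z\ge4k$, then $z\bigl(\frac12-\frac{s}{8k}\bigr)\ge2k-\frac s2\ge|J|$. By (b) and (c), the total is at most $|J|+\frac{sz}{8k}+\frac z2\le z$.

So Hall's theorem applies. There are at most $nm$ requests, and the selection can be found by bipartite matching in polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:singles}]
The upper bound is Lemma~\ref{lem:singles-upper}. For the lower bound, let $b=\lceil16k/(s+1)\rceil$. Since $s+1\le k$, we have $b\le17k/(s+1)$. Scale the valuations so that $\mu^k_a=2b$ for every agent. Condition~\eqref{eq:invariant} is trivial if $|L_a|\ge k$, and otherwise it follows from~\eqref{eq:mu} with $j=|L_a|$. Lemma~\ref{lem:requests} gives every agent value at least
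\[ 1=\frac{\mu^k_a}{2b}\ge\frac{s+1}{34k}\cdot\MMS_a. \qedhere \]
\end{proof}

\section{Subadditive Valuations}\label{sec:subadditive}

Our characterization does not depend on additivity. In this section, each valuation is monotone, has $v_a(\emptyset)=0$, and is \emph{subadditive}, that is, $v_a(S\cup T)\le v_a(S)+v_a(T)$ for all $S,T\subseteq M$. The negative half of Theorem~\ref{thm:dichotomy} still applies, since additive valuations are subadditive. The positive half holds with a smaller ratio.

\begin{theorem}\label{thm:subadditive}
If $K(n_1,\ldots,n_k)$ is $k$-choosable, then every instance with these group sizes and subadditive valuations has a $\frac1{2n-1}$-MMS allocation.
\end{theorem}
\begin{proof}
Ignore the agents with $\MMS_a=0$, and scale the other valuations so that $\MMS_a=2n-1$. Let $L_a=\{g: v_a(\{g\})\ge1\}$. Every subgraph of a $k$-choosable graph is $k$-choosable. So we can list color the agents with $|L_a|\ge k$ from the lists $L_a$. Give each of these agents' colors to her group, and call these agents \emph{served}.

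Every unserved agent $a$ has $|L_a|<k$, so her maximin partition has a bundle $P_a$ that is disjoint from $L_a$. The function $u_a(S)=v_a(S\cap P_a)$ is monotone and subadditive. It satisfies $u_a(M)\ge2n-1$ and $u_a(\{g\})<1$ for every good $g$.

While some agent is unserved, choose an inclusion-minimal set $S$ of unallocated goods such that $u_c(S)\ge1$ for some unserved agent $c$. Give $S$ to the group of $c$, and call $c$ served. By minimality, for every agent $a$ who is still unserved and any $g\in S$,
\[ u_a(S)\le u_a(S\setminus\{g\})+u_a(\{g\})<2. \]

It remains to check that a set $S$ always exists. For an unserved agent $a$, the goods allocated so far are the union of at most $n-1$ sets, one per served agent, each of $u_a$-value less than $2$. By subadditivity, the unallocated goods have $u_a$-value at least $(2n-1)-2(n-1)=1$. So the process continues until everybody is served, and each served agent has value at least $1$.
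\end{proof}

In particular, for $k$ couples with subadditive valuations, the optimal ratio lies between $1/(4k-1)$ and $1/k$.

\section{Discussion}\label{sec:discussion}

We have shown that choosability decides whether the maximin share can be approximated for groups, and that the optimal ratio for $k$ couples is $1/k$. Theorem~\ref{thm:dichotomy} reduces the first question to a finite problem for each vector of sizes, since $kn$ colors suffice to describe any assignment of lists of size $k$. We do not know an explicit description of all the $k$-choosable vectors with more than $2k+2$ agents.

Several quantitative questions remain. For couples and singles, Theorem~\ref{thm:singles} says that the ratio has order $(2k+1-n)/k$. Is the ratio always $\Omega((2k+2-n)/k)$ when $n\le2k+1$, whatever the group sizes? A proof seems to require a more robust form of the theorem of Noel, Reed, and Wu. It would also be good to know the exact ratio for the sizes $(3,2,\ldots,2)$. For $k\ge3$, it lies between $1/(k+1)$ and $1/k$ by Theorems~\ref{thm:main} and~\ref{thm:couples}, because adding an agent to a group cannot increase the ratio.

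Finally, the lower bound in Theorem~\ref{thm:tradeoff} stops at $1/3$. We leave open whether $k$ couples can always be guaranteed half of their maximin share for about $3k/2$ bundles.

\end{document}
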